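\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\cD{{\cal D}}
\def\tD{\tilde{\cal D}}
\def\cE{{\cal E}}
\def\eps{\varepsilon}
\def\Ind#1{{\bf 1}_{\{#1\}}}
\def\qed{\hfill$\square$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{df}{Definition}[section]

\title{A Short Proof of Ergodicity for the Mixture of the Exclusion Process
and the Voter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Belitsky, Ferrari, Menshikov and Popov
on the interface of the one-dimensional exclusion-voter model. All the ergodic
cases follow from one drift identity and one compactness argument, in which
blocks of equal symbols are allowed to have infinite length. Transience follows
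from an explicit superharmonic function, and the moments of the relaxation time
of the voter model from the discrete heat equation. The proof also gives a
larger region of ergodicity and the exact order of the tail of the relaxation
time.
\end{abstract}

\noindent{\bf Running title:} Ergodicity of the exclusion-voter model

\section{Introduction}
\label{intro}

This paper is about the interface between ones and zeros in a particle system
on $\Z$ that combines voter and exclusion dynamics. We begin with the
definition of the system. A \emph{discrepancy} of a configuration
$\eta\in\{0,1\}^{\Z}$ is a pair of neighboring sites with different values.
Read from left to right, it is of type $10$ or $01$.

\begin{df}
Let $\beta,p\in[0,1]$ and $q=1-p$.
\begin{itemize}
\item In the \emph{exclusion process}, with generator $\Omega^e$, each
discrepancy $10$ turns into $01$ at rate $q$, and each discrepancy $01$ turns
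into $10$ at rate $p$. We call these moves \emph{exchanges}.
\item In the \emph{voter model}, with generator $\Omega^v$, each discrepancy
turns into $00$ at rate $1/2$ and into $11$ at rate $1/2$.
\item The \emph{hybrid process} has generator
$\Omega=(1-\beta)\Omega^e+\beta\Omega^v$.
\end{itemize}
\end{df}

Let $\cD$ consist of the configurations that equal $1$ far enough to the left
and $0$ far enough to the right, and let $\tD$ be $\cD$ modulo translations.
The hybrid process induces a continuous-time Markov chain $S_t$ on the
countable set $\tD$. Write $H$ for the class of $\ldots111000\ldots$ and $\tau$
for the hitting time of $H$. The chain is \emph{transient} if
$\P_S(\tau<\infty)<1$ for all $S\ne H$, \emph{positive recurrent} if
$\E_S\tau<\infty$ for all $S$, and \emph{ergodic} if it has exactly one
invariant probability measure. Our aim is to prove the main theorem of Belitsky
{\it et al.}\ (2001).

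\begin{theo}
\label{main}
The chain $S_t$ has the following properties.
\begin{enumerate}
\item Exclusion process, $\beta=0$. The chain is ergodic if $p>1/2$ and
transient if $p\le1/2$.
\item Hybrid process, $0<\beta<1$.
{\rm i)} There is $\beta_c<1$ such that the chain is ergodic for all
$\beta>\beta_c$ and all $p$.
{\rm ii)} If $p\ge1/2$, the chain is ergodic for every $\beta$.
\item Voter model, $\beta=1$. The chain is positive recurrent, and for all
$S\neq H$ and $\eps>0$,
\[
\E_S\tau^{3/2-\eps}<\infty,\qquad \E_S\tau^{3/2+\eps}=\infty .
\]
\end{enumerate}
\end{theo}

The ergodic part of item~1 goes back to Liggett (1976). Cox and Durrett (1995)
proved positive recurrence for long-range voter models by estimating the number
of \emph{inversions}, that is, of pairs formed by a $0$ and a $1$ to its right.
Belitsky {\it et al.}\ (2001) work with a discrete-time chain and use the
number of inversions, a second Lyapunov function, and powers of both. They
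treat the ergodic cases separately and obtain $\beta_c=2/3$. For item~3 they
need a general theorem on passage-time moments and estimates for a random walk
in a quadrant. MacPhee {\it et al.}\ (2010) developed this method further and
proved, among other things, recurrence for $\beta\ge4/7$.

The work closest to ours is that of Sturm and Swart (2008b), who treat
long-range voter models with \emph{symmetric} exchanges. They observed that the
drift of the number of inversions bounds the time average of the number of
discrepancies, and we take this step from them. They then show that such a
bound is impossible without positive recurrence. For this they invoke
Proposition~13 of Sturm and Swart (2008a), on parity preserving cancellative
systems, which is proved by induction on the number of particles. Bal\'azs and
Nagy (2015) and Sun {\it et al.}\ (2019) adapted the scheme to
configuration-dependent rates and to biased voter models, respectively.

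We replace the second step by a direct construction of the invariant measure.
If the blocks of a configuration may be infinitely long, then the bound on the
number of discrepancies already gives tightness, and the time averages have a
stationary limit. In this limit the interface may have broken into pieces that
are infinitely far apart. This does no harm, because one of the pieces evolves
as a copy of $S_t$, and its law is the measure we want. The argument needs no
induction and no symmetry. It works whenever
\[
\kappa:=\beta+(1-\beta)(p-q)>0 ,
\]
so it covers all the ergodic cases of Theorem~\ref{main} at once and gives
$\beta_c=1/2$. The averaging is the classical one of Krylov and Bogolyubov.
Compactifying by letting clusters separate is also a known device; see, in
another setting, Mukherjee and Varadhan (2016).

The rest of the theorem takes two short computations. For transience we shift
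a function used by Belitsky {\it et al.}\ (2001) so that it becomes
superharmonic everywhere. For item~3 we count inversions according to their
length. These counts satisfy the closed equation for pair correlations that
goes back to Glauber (1963). It shows that $\P_S(\tau>t)$ is of order
$t^{-3/2}$, the order familiar for three non-colliding walks (Fisher (1984)).

Section~\ref{criteria} recalls two textbook facts on Markov chains, and
Section~\ref{functions} computes the drifts. Sections~\ref{excl}, \ref{voter}
and~\ref{hybrid} deal with the exclusion process, the voter model and the
hybrid process; the proof of Theorem~\ref{main} ends in
Section~\ref{proofmain}. Section~\ref{nonerg}, which that proof does not use,
shows that the condition $\kappa>0$ is sharp in discrete time.

\section{Criteria for Markov chains}
\label{criteria}

Here $S_t$ is any nonexplosive chain on a countable set, with generator
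$\Omega$ and finitely many transitions from each state. We write $\rho(g)$ for
the integral of $g$ with respect to $\rho$.

\begin{lmm}
\label{dynkin}
{\rm i)} If $g$ and $\Omega g$ are bounded on the states accessible from $S$,
then $\E_Sg(S_t)=g(S)+\int_0^t\E_S\Omega g(S_s)\,ds$.

\noindent
{\rm ii)} If $\Omega g\le c-r$ for functions $g,r\ge0$ and a constant $c\ge0$,
then for every bounded stopping time $\sigma$,
\[
\E_Sg(S_\sigma)+\E_S\int_0^\sigma r(S_s)\,ds\le g(S)+c\,\E_S\sigma .
\]
\end{lmm}

Both statements follow from Dynkin's formula for the chain stopped at its
$n$-th jump, which has finitely many possible states. Let $n\to\infty$, using
bounded convergence in i) and Fatou's lemma in ii). For the next statement see
Norris (1997, Section~3.5).

\begin{lmm}
\label{balance}
Suppose that the chain is irreducible and that a probability measure $\rho$
satisfies $\rho(\Omega g)=0$ whenever $g$ is the indicator of a state. Then all
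mean hitting times are finite, and $\rho$ is the unique invariant probability
measure.
\end{lmm}

\section{Functions of the process}
\label{functions}

Let $N=N(S)$ be the number of discrepancies of type $01$. There are then $N+1$
of type $10$, and $N=0$ only for $S=H$. The total jump rate is at most $2N+1$,
and a jump increases $N$ by at most one, so the chain does not explode.

For a representative $\eta$ of $S$ and $k\ge0$, put
\[
J_k(S)=\sum_{x\in\Z}(1-\eta(x))\,\eta(x+k),\qquad f(S)=\sum_{k\ge1}J_k(S).
\]
Thus $J_k$ counts the inversions of length $k$, and $f$ counts all inversions.
All these sums have finitely many nonzero terms. We have $J_0=0$ and $J_1=N$.
Also $J_k\le kN$, since every inversion spans a discrepancy $01$. The $0$ of
the $i$-th discrepancy $01$ and the $1$ of the $j$-th form an inversion
whenever $i\le j$, so
\begin{equation}
\label{fN}
f\ge N(N+1)/2\ge 2N-1 .
\end{equation}
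Throughout, $a:=(1-\beta)q$.

\begin{lmm}
\label{drift}
For all $k\ge1$,
\begin{equation}
\label{heat}
\Omega^vJ_k=J_{k+1}-2J_k+J_{k-1}.
\end{equation}
Moreover, $\Omega f=a-\kappa N$.
\end{lmm}

\noindent{\it Proof.}
A voter move changes a single site, and
$\Omega^v\eta(x)=\frac12(\eta(x-1)+\eta(x+1))-\eta(x)$. Hence
$h_{x,y}=(1-\eta(x))\eta(y)$ satisfies, for $x<y$,
\[
\Omega^vh_{x,y}=\tfrac12\big(h_{x-1,y}+h_{x+1,y}+h_{x,y-1}+h_{x,y+1}\big)
-2h_{x,y}.
\]
Summing over the pairs with $y-x=k$ gives (\ref{heat}), and summing
(\ref{heat}) over $k\ge1$ gives $\Omega^vf=-N$. An exchange $10\to01$ increases
$f$ by one, and an exchange $01\to10$ decreases it by one. So
$\Omega^ef=q(N+1)-pN$, and the formula for $\Omega f$ follows. \qed

By Lemma~\ref{dynkin} ii), if $\kappa\ge0$ and $\sigma$ is a bounded stopping
time, then
\begin{equation}
\label{basic}
\E_Sf(S_\sigma)+\kappa\,\E_S\int_0^\sigma N(S_s)\,ds\le f(S)+a\,\E_S\sigma .
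\end{equation}

\section{Exclusion process}
\label{excl}

We prove transience here. Ergodicity for $p>1/2$ is a special case of
Theorem~\ref{t_hyb} below.

\begin{theo}
\label{t_excl}
If $\beta=0$ and $p\le1/2$, then $\P_S(\tau<\infty)\le 2/(f(S)+2)$. In
particular, the chain is transient.
\end{theo}

\noindent{\it Proof.}
For $g=1/(f+2)$ we have
\[
\Omega^eg=\frac1{f+2}\Big(\frac{pN}{f+1}-\frac{q(N+1)}{f+3}\Big)\le0 ,
\]
because $p\le q$ and, by (\ref{fN}), $N(f+3)\le(N+1)(f+1)$. Since $g(H)=1/2$,
Lemma~\ref{dynkin} ii) with $\sigma=\tau\wedge t$ gives
$\frac12\P_S(\tau\le t)\le g(S)$ for all $t$. \qed

\section{Voter model}
\label{voter}

\begin{theo}
\label{t_vot}
If $\beta=1$ and $S\ne H$, then there are constants $0<c<C<\infty$, depending
on $S$, such that $ct^{-3/2}\le\P_S(\tau>t)\le Ct^{-3/2}$ for all large $t$.
\end{theo}

\noindent{\it Proof.}
Voter moves never increase $N$, so
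\begin{equation}
\label{sandwich}
\Ind{\tau>t}\le N(S_t)\le N(S)\,\Ind{\tau>t}.
\end{equation}
It is therefore enough to find the order of $\E_SN(S_t)$.

For $k\ge0$ set $u_k(t)=\E_SJ_k(S_t)$ and $u_{-k}(t)=-u_k(t)$. Each $J_k$ is at
most $kN(S)$ on the states accessible from $S$. By (\ref{heat}) and
Lemma~\ref{dynkin} i),
\[
u_k'=u_{k+1}-2u_k+u_{k-1},\qquad k\in\Z .
\]
Since $a=0$, (\ref{basic}) gives $|u_k(t)|\le\E_Sf(S_t)\le f(S)$. The unique
bounded solution of this heat equation is $u_k(t)=\sum_ju_j(0)P_t(j-k)$, where
$P_t$ is the law at time $t$ of the walk that starts at $0$ and jumps to each
neighbor at rate~$1$. Differentiating
$\sum_kP_t(k)z^k=e^{t(z+1/z-2)}$ in $z$ gives
$kP_t(k)=t\,(P_t(k-1)-P_t(k+1))$. Hence
\[
\E_SN(S_t)=u_1(t)=\sum_{k\ge1}J_k(S)\big(P_t(k-1)-P_t(k+1)\big)
=\frac1t\sum_{k\ge1}kJ_k(S)P_t(k).
\]
The last sum has finitely many nonzero terms, and at least one. By the local
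limit theorem, $P_t(k)\sim(4\pi t)^{-1/2}$ for each fixed $k$. So $\E_SN(S_t)$
is asymptotic to a positive multiple of $t^{-3/2}$, and (\ref{sandwich})
finishes the proof. \qed

\section{Hybrid process}
\label{hybrid}

In this section $\beta$ and $p$ may take any values in $[0,1]$.

\begin{theo}
\label{t_hyb}
If $\kappa>0$, then the chain is positive recurrent and ergodic.
\end{theo}

\subsection{Proof of Theorem~\ref{t_hyb}}

If $a=0$, then $H$ is absorbing, and (\ref{basic}) with $\sigma=\tau\wedge t$
gives $\E_S\tau\le f(S)/\kappa$. This settles that case, so let $a>0$. The
chain is then irreducible. Indeed, exchanges $10\to01$ lead from $H$ to any
state. Voter moves lead back to $H$ if $\beta>0$, and exchanges $01\to10$ do so
if $\beta=0$, since then $p>1/2$. It remains to construct a measure $\rho$ as
in Lemma~\ref{balance}.

\medskip\noindent{\it Step 1: infinite blocks.}
A state of $\tD$ is described by the lengths of its successive maximal blocks
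of equal symbols,
\[
b=(b_0,b_1,\ldots,b_{2N+1}),\qquad b_0=b_{2N+1}=\infty .
\]
Even indices correspond to blocks of ones, and odd indices to blocks of zeros.
Let $\cE\supset\tD$ be the countable set of all such sequences, with $N\ge0$
arbitrary, in which the inner entries may also be infinite. View
$\{1,2,\ldots,\infty\}$ as the one-point compactification of the positive
integers. Give each set $\{N=n\}$ the product topology, and let $\cE$ be the
disjoint union of these compact metric spaces.

In terms of blocks, the discrepancy between blocks $i$ and $i+1$ replaces the
pair $(u,v)=(b_i,b_{i+1})$ by one of
\[
(u-1,v+1),\qquad(u+1,v-1),\qquad(u-1,1,1,v-1),
\]
after which any triple $(x,0,y)$ is contracted to the single entry $x+y$. The
first two moves have rate $\beta/2$ each. The third has rate $(1-\beta)q$ for
even $i$ and $(1-\beta)p$ for odd $i$. With $\infty\pm1=\infty$, the same rules
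define $\Omega g$ for functions $g$ on $\cE$, and
\begin{equation}
\label{bound}
|\Omega g|\le2(2N+1)\sup|g| .
\end{equation}
Each move is a continuous map from $\{N=n\}$ to $\cE$, because addition is
continuous and the sets $\{b_i=1\}$ are both open and closed. It changes $N$ by
at most one, and its rate is constant on $\{N=n\}$. Therefore $\Omega$ maps the
space $C_c(\cE)$ of compactly supported continuous functions into itself.

\medskip\noindent{\it Step 2: a stationary measure on $\cE$.}
Start the chain from $H$, and let $\mu_T=\frac1T\int_0^T\P_H(S_t\in\cdot)\,dt$.
By (\ref{basic}), $\mu_T(N)\le a/\kappa$. The sets $\{N\le n\}$ are compact, so
along some sequence $T\to\infty$ the measures $\mu_T$ converge weakly to a
probability measure $\mu$ on $\cE$, and $\mu(N)\le a/\kappa$. For
$g\in C_c(\cE)$, Lemma~\ref{dynkin} i) gives
\[
\mu(\Omega g)=\lim\mu_T(\Omega g)=\lim\frac{\E_Hg(S_T)-g(H)}{T}=0 .
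\]
Since $\cE$ is countable, any bounded function on $\cE$ is the pointwise limit
of a uniformly bounded sequence in $C_c(\cE)$: interpolate it at the first $m$
points of an enumeration. By (\ref{bound}) and dominated convergence,
\begin{equation}
\label{stat}
\mu(\Omega g)=0\qquad\mbox{for every bounded $g$ on $\cE$.}
\end{equation}

\medskip\noindent{\it Step 3: projection onto $\tD$.}
Given $b\in\cE$, let $j$ be the index of the first infinite block of zeros, and
let $i$ be the index of the last infinite block before it. Block $i$ consists
of ones, and the blocks between $i$ and $j$ are finite. Thus
\[
\Pi(b):=(b_i,\ldots,b_j)\in\tD .
\]
No move destroys an infinite block, and a finite block can become infinite only
by merging with an infinite block of the same symbol. Consequently, a move at a
discrepancy lying between blocks $i$ and $j$ acts on $\Pi(b)$ as the
corresponding move of $S_t$, with the same rate, and all other moves leave
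$\Pi(b)$ unchanged. That is,
\[
\Omega(g\circ\Pi)=(\Omega g)\circ\Pi\qquad\mbox{for every $g$ on $\tD$.}
\]
By (\ref{stat}), the probability measure $\rho=\mu\circ\Pi^{-1}$ satisfies
$\rho(\Omega g)=0$ for every bounded $g$ on $\tD$. Lemma~\ref{balance}
completes the proof. \qed

\subsection{Proof of Theorem~\ref{main}}
\label{proofmain}

We have $\kappa>0$ in each of the following cases: $\beta=0$ and $p>1/2$;
$\beta>1/2$ and $p$ arbitrary; $\beta>0$ and $p\ge1/2$. So Theorem~\ref{t_hyb}
gives the ergodic part of item~1 and all of item~2, with $\beta_c=1/2$. The
transient part of item~1 is Theorem~\ref{t_excl}. By Theorem~\ref{t_vot}, for
$\beta=1$, $S\ne H$ and $s>0$, the moment $\E_S\tau^s$ is finite exactly when
$s<3/2$. This gives item~3. \qed

\subsection{Nonergodicity}
\label{nonerg}

The discrete-time hybrid process of Belitsky {\it et al.}\ (2001) is the chain
with transition operator $I+(2N+1)^{-1}\Omega$. Their Conjecture~7.1 says that
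it is not ergodic when $p<1/2$ and $\beta$ is small. MacPhee {\it et al.}\
(2010) showed that its relaxation time has no moment of order $1+\eps$ when
$p<1/2$ and $\beta\le(1-2p)/(2-2p)$, that is, when $\kappa\le0$.
Lemma~\ref{drift} proves the conjecture in this whole region. We use an
equilibrium identity for the number of discrepancies; Sun {\it et al.}\ (2019)
have one of the same kind for long-range voter models.

\begin{theo}
\label{t_disc}
The discrete-time hybrid process has an invariant probability measure if and
only if $\kappa>0$.
\end{theo}

\noindent{\it Proof.}
Let $\kappa>0$. If $a=0$, take the point mass at $H$. If $a>0$, the measure
$\rho$ built above has $\rho(N)\le\mu(N)<\infty$, so $(2N+1)\rho$ is a finite
invariant measure for the discrete-time chain.

Conversely, let $\nu$ be an invariant probability measure, and put
$\rho=\nu/(2N+1)$. Then $\rho(2N+1)=1$, and $\rho(\Omega g)=0$ for bounded $g$.
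For an integer $K\ge1$ let
\[
g_K=\sum_{k=1}^K(1-k/K)J_k .
\]
For fixed $K$ this function has bounded jumps. Applying dominated convergence
to $g_K\wedge n$ as $n\to\infty$, we get $\rho(\Omega g_K)=0$.

By (\ref{heat}), $\Omega^vg_K=J_K/K-N\in[-N,0]$. An exchange creates or removes
one inversion, and it changes the weights of at most $2K$ others by $1/K$ each.
Hence $|\Omega g_K|\le3(2N+1)$ for all $K$. Since $\Omega g_K\to\Omega f$
pointwise, dominated convergence gives
\[
\rho(a-\kappa N)=0 .
\]
If $\kappa\le0$, then $\beta<1$ and $p<1$, so $a>0$ and this identity cannot
hold. \qed

\section{Final remarks}

In continuous time, the proof of Theorem~\ref{t_disc} shows only that for
$\kappa\le0$ no invariant probability measure gives $N$ a finite mean. We have
not excluded an invariant probability measure under which $N$ has infinite
mean, so the continuous-time Conjecture~1.1 of Belitsky {\it et al.}\ (2001) is
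not settled here.

The proof of Theorem~\ref{t_hyb} uses the voter and exclusion rates in a
quantitative way only through (\ref{basic}). The rest depends on
irreducibility, and on the facts that moves are local and occur only at
discrepancies.

\end{document}
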